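\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\pd}{\langle\xi\rangle}
\newcommand{\MIC}{\mathbf{MIC}}
\newcommand{\pMIC}{p\text{-}\mathbf{MIC}}
\newcommand{\qn}{^{\mathrm{qn}}}
\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\dlog}{dlog}
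\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{parag}[subsubsection]{}
\numberwithin{equation}{subsubsection}

\title{A direct proof of the local logarithmic\\ Cartier equivalence modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a log smooth morphism of fs logarithmic $p$-adic formal schemes, flat and locally of finite type over the Witt vectors of a perfect field, together with a lifting $F$ of its exact relative Frobenius. Fersi proved that, modulo $p^n$, quasi-nilpotent integrable connections over Lorenzon's indexed algebra $\calA$ are equivalent to quasi-nilpotent integrable $p$-connections over a subalgebra $\calB_F$. We give a short proof of this theorem by writing down a quasi-inverse in local coordinates. It sends a module with connection to the solutions of a first order system in divided power polynomials with coefficients in that module. A unitriangular automorphism and a decomposition into eigenspaces show that it is a quasi-inverse. The proof uses no stratifications, dilatations, descent or Azumaya algebras, and it assumes neither the case $n=1$ nor the case of trivial logarithmic structures.
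\end{abstract}

\tableofcontents

\section{Introduction}

\begingroup
\renewcommand{\thesubsection}{\thesection}

\begin{parag}
For a smooth scheme in characteristic $p$, a lifting of the relative Frobenius modulo $p^2$ identifies quasi-nilpotent Higgs modules with quasi-nilpotent integrable connections. This is the local Cartier transform of Ogus and Vologodsky (\cite{OV} 2.11). Shiho lifted it modulo $p^n$, with $p$-connections in place of Higgs fields, by means of stratifications and faithfully flat descent (\cite{Shiho} 3.1). His equivalence was later interpreted through Oyama topoi by Xu \cite{Xu} and through the prismatic site by Ogus \cite{OgusPrisms}. The Frobenius of a log smooth morphism need not be flat, a defect which is repaired by the indexed algebras of Lorenzon \cite{Lor}. With these algebras, logarithmic Cartier transforms in characteristic $p$ were derived from an Azumaya property by Schepler \cite{Schepler}, Ohkawa \cite{Ohkawa} and Fersi \cite{SF3}.

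The logarithmic equivalence modulo $p^n$ is due to Fersi (\cite{Fersi} 6.3.5). His proof follows Shiho's. It builds a groupoid from a dilatation of the exactified diagonal, translates both categories into stratified modules, computes the indexed algebra of the fiber product of Frobenius with itself, and shows that a morphism of PD envelopes is flat. It then develops indexed faithfully flat descent and applies it first to modules and then to stratifications. In this article, we replace all of these steps by a formula for the quasi-inverse.
\end{parag}

\begin{parag}\label{setting}
Here is the setting. Fix a prime $p$, an integer $n\ge 1$ and the ring $W$ of Witt vectors of a perfect field of characteristic $p$. Let $\frakS$, $\frakX$ and $\frakX'$ be fs logarithmic $p$-adic formal schemes, flat and locally of finite type over $W$, with $\frakX$ and $\frakX'$ log smooth over $\frakS$. Write $S$, $X$, $X'$ for their special fibers and $\frakS_n$, $\frakX_n$, $\frakX'_n$ for their reductions modulo $p^n$. We assume that $X'$ is the fs base change of $X$ by the absolute Frobenius of $S$, and that we are given an $\frakS$-morphism $F:\frakX\ra\frakX'$ lifting the exact relative Frobenius $F_{X/S}:X\ra X'$.

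Let $\calA$ be Lorenzon's algebra of $\frakX_n$, indexed by $\mu=\ov{\calM}_X^{\gp}$, and let $\calB=\calB_F$ be Fersi's subalgebra (\ref{defAB}). They carry a connection $d_{\calA}$ and a $p$-connection $\theta_F$ respectively. Extension of scalars and the divided Frobenius $p^{-1}dF$ define a functor
$$
\Phi:\pMIC(\calB)\ra\MIC(\calA),\qquad \calE'\mapsto\calA\circledast_{\calB}\calE',
$$
from indexed $\calB$-modules with an integrable $p$-connection compatible with $\theta_F$ to indexed $\calA$-modules with an integrable connection compatible with $d_{\calA}$ (\ref{defPhi}). No finiteness or quasi-coherence is required of the modules.
\end{parag}

\begin{parag}
Sections 3 and 4 contain the logarithmic geometry that we need. Locally, we choose coordinates $m_1,\dots,m_d$ on $\frakX_n$ and $m'_1,\dots,m'_d$ on $\frakX'_n$, and we denote by $(\zeta_{ij})$ the matrix of $p^{-1}dF$. Each $m_i$ defines a unit $t_i$ of $\calA$. One computation with a chart yields both the existence of $\theta_F$ and the following known fact.
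\end{parag}

\begin{proposition}[\ref{basis}]
The monomials $t^I$, for $I\in\{0,\dots,p-1\}^d$, are a basis of $\calA$ over $\calB$.
\end{proposition}

\begin{parag}
The equivalence is proved in section 5. Let $\calE$ be a quasi-nilpotent object of $\MIC(\calA)$, whose connection has components $\nabla_i$. On divided power polynomials $\calE\pd=\bigoplus_{I\in\N^d}\calE\xi^{[I]}$, consider the commuting operators
$$
L_i=\nabla_i-\sum_j\zeta_{ij}\frac{\partial}{\partial\xi_j},\qquad H_i=L_i(L_i-1)\cdots(L_i-p+1).
$$
The quasi-inverse is $G(\calE)=\bigcap_i\ker L_i$. Since multiplication by $t_i$ raises the eigenvalues of $L_i$ by one, the decomposition of $\bigcap_i\ker H_i$ into eigenspaces reads
$$
\bigcap_i\ker H_i=\bigoplus_{I\in\{0,\dots,p-1\}^d}t^IG(\calE)\simeq\Phi G(\calE).
$$
The main point is therefore the following statement.
\end{parag}

\begin{proposition}[\ref{key}]
Evaluation at $\xi=0$ is an isomorphism $\bigcap_i\ker H_i\isom\calE$.
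\end{proposition}

We prove it by showing that $y\mapsto\sum_I(H^Iy)(0)\xi^{[I]}$ is an automorphism of $\calE\pd$. As $\calE\pd$ is exact in $\calE$, it is enough to check this when $p$ and the $p$-curvature vanish on $\calE$, and then the map is unitriangular. We obtain Fersi's theorem:

\begin{theorem}[\ref{main}]
The functor $\Phi$ restricts to an equivalence between the full subcategories of quasi-nilpotent objects:
$$
\pMIC\qn(\calB)\isom\MIC\qn(\calA).
$$
\end{theorem}

\begin{parag}
Several ingredients come from earlier work. The basis $(t^I)$ is Lorenzon's for $n=1$. The presentation of $\calB$ in \ref{presentation}, its verification by reduction modulo $p$ and its use to define $\theta_F$ are Fersi's (\cite{Fersi} 4.4); we prove these facts again, so that nothing from \cite{Fersi} is assumed in the proof of \ref{main}. Describing a Cartier transform by the horizontal sections of a tensor product with an auxiliary algebra is an idea of Ogus and Vologodsky (\cite{OV} \S 2), and Ogus gives a kernel of this kind for Shiho's functor in terms of a prismatic envelope (\cite{OgusPrisms} 5.5.2). The decomposition into eigenspaces is the familiar form that Cartier descent (\cite{Katz} 5.1) takes in logarithmic coordinates. The congruence \eqref{congruence} is the linear term of a known formula for the $p$-curvature (\cite{OV}, \cite{OgusPrisms} 5.3.1), and we derive it from a first order version of the exponential twisting of Lan, Sheng and Zuo \cite{LSZ}. Our contribution is the argument of \ref{secinverse} and \ref{secequiv}, which applies these ideas directly modulo $p^n$.
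\end{parag}

\endgroup

\section{Notations and conventions}

\begingroup
\renewcommand{\thesubsection}{\thesection}
\setcounter{subsubsection}{0}

\begin{parag}
Monoids are commutative and written additively. For a monoid $M$, we denote by $[x]$, $x\in M$, the standard basis of $\Z[M]$. If $M$ is fs, then $\sfA_M$ is $\operatorname{Spec}\Z[M]$ with its usual logarithmic structure. Fiber products of logarithmic schemes are fs fiber products.
\end{parag}

\begin{parag}
The setting of \ref{setting} is kept throughout. Let $\pi:X'\ra X$ be the projection. Both composites of $\pi$ and $F_{X/S}$ are absolute Frobenius morphisms, so we may identify the étale sites of $X$, $X'$ and their liftings. We write $\Ox$, $\alpha:\calM\ra\Ox$ and $\omega$ for the structure sheaf, the logarithmic structure and the logarithmic differentials of $\frakX_n/\frakS_n$, and $\Ox'$, $\alpha':\calM'\ra\Ox'$ and $\omega'$ for those of $\frakX'_n/\frakS_n$. The morphism $F$ makes $\Ox$ an $\Ox'$-algebra and gives a map $F^\flat:\calM'\ra\calM$.
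\end{parag}

\begin{parag}
For commuting elements or operators $x_1,\dots,x_d$ and $I\in\N^d$, we put $x^I=\prod_ix_i^{I_i}$ and $|I|=\sum_iI_i$. We also put
$$
\Lambda=\{0,\dots,p-1\}^d,\qquad h(v)=v(v-1)\cdots(v-p+1)\in\Z[v],
$$
so that $h(v)\equiv v^p-v$ modulo $p$. An endomorphism of an abelian sheaf is \emph{locally nilpotent} if every section is locally killed by one of its powers.
\end{parag}

\endgroup

\section{Generalities on Frobenii and connections}

\subsection{Charts and coordinates}

\begin{parag}\label{chart}
We use Kato's structure theorem for log smooth morphisms (\cite{Kato} 3.5, \cite{Ogus18} IV 3.3.1): étale locally, $X\ra S$ has a chart $P\ra Q$ by fs monoids such that $P^{\gp}\ra Q^{\gp}$ is injective, its cokernel has no $p$-torsion, and
$$
X\ra Y=S\times_{\sfA_P}\sfA_Q
$$
is strict and étale. Given such a chart, we regard $P$ as a submonoid of $Q$. Let $Q'$ be the saturation of the pushout of $P\ra Q$ along $p:P\ra P$, and define $\phi:Q'\ra Q$ by $\phi(q,r)=pq+r$. The next lemma is standard (compare \cite{SF1} \S 3).
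\end{parag}

\begin{lemma}\label{frobchart}
The map $\phi^{\gp}$ is injective, with image $pQ^{\gp}+P^{\gp}$. Moreover, $\phi$ is a chart of $F_{X/S}$ and
$$
\Ox_X=\Ox_{X'}\otimes_{\Z[Q']}\Z[Q].
$$
\end{lemma}

\begin{proof}
The image is clear. If $pq+r=0$, then $q\in P^{\gp}$ because $Q^{\gp}/P^{\gp}$ has no $p$-torsion, and so $(q,r)=(0,pq+r)=0$ in $Q'^{\gp}$.

The base change of $Y$ by the Frobenius of $S$ is $Y'=S\times_{\sfA_P}\sfA_{Q'}$, and $F_{Y/S}$ is induced by $\phi$. Hence $Y=Y'\times_{\sfA_{Q'}}\sfA_Q$. Now $X'=X\times_YY'$ is strict over $Y'$, and
$$
X\ra X'\times_{\sfA_{Q'}}\sfA_Q=X'\times_{Y'}Y=X\times_{Y,F_Y}Y
$$
is the relative Frobenius of $X\ra Y$. The relative Frobenius of an étale morphism is an isomorphism (\cite{Stacks} Tag 0EBS).
\end{proof}

\begin{parag}\label{coordinates}
The differential of $F$ vanishes modulo $p$ and $\omega^1_{\frakX/\frakS}$ has no $p$-torsion. Dividing by $p$ and reducing modulo $p^n$, we get an $\Ox'$-linear map
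$$
\zeta=p^{-1}dF:\omega'\ra\omega.
$$

Given a chart as in \ref{chart}, pick $q_1,\dots,q_d\in Q$ whose classes are a basis of the $\mathbb{F}_p$-vector space $C=Q^{\gp}/(pQ^{\gp}+P^{\gp})$. After localizing, lift the image of $q_j$ in $\calM_X$ to a section $m_j$ of $\calM_{\frakX_{n+1}}$, and its pullback by $\pi$ to a section $m'_j$ of $\calM_{\frakX'_{n+1}}$. The sections $F^\flat m'_j$ and $pm_j$ have the same image in $\calM_X$. After localizing again, their difference is therefore a unit of the form $1+pc_j$. We say that \emph{hypothesis $(H)$} holds when the chart and the sections $m_j$, $m'_j$, $c_j$ exist on all of $X$ and have been chosen. It holds étale locally, and it passes from $X$ to every étale $X$-scheme.

Assume $(H)$. Since $\omega^1_{X/S}=\Ox_X\otimes_{\mathbb{F}_p}C$ and $\omega^1_{X'/S}=\pi^*\omega^1_{X/S}$, the $\dlog m_i$ are a basis of $\omega$ and the $\dlog m'_j$ are a basis of $\omega'$. Let $\partial_1,\dots,\partial_d$ be the commuting derivations of $\Ox$ defined by $da=\sum_i\partial_i(a)\dlog m_i$. We have $\dlog F^\flat m'_j=p\dlog m_j+p\,dc_j/(1+pc_j)$, whence
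$$
\zeta(\dlog m'_j)=\sum_i\zeta_{ij}\dlog m_i,\qquad \zeta_{ij}=\delta_{ij}+\frac{\partial_i(c_j)}{1+pc_j},
$$
where $\delta_{ij}$ is the Kronecker symbol. In particular,
\begin{equation}\label{zeta}
\partial_k(\zeta_{ij})=\partial_i(\zeta_{kj}),\qquad \zeta_{ij}\equiv\delta_{ij}+\partial_i(c_j)\pmod p.
\end{equation}
\end{parag}

\subsection{Quasi-nilpotence}

\begin{parag}
Let $\lambda\in\{1,p\}$. A $\lambda$-connection on a module over $\frakX_n$ or $\frakX'_n$ is defined like a connection relative to $\frakS_n$, with the Leibniz rule $\nabla(ax)=a\nabla(x)+\lambda x\otimes da$. Let $\nabla_1,\dots,\nabla_d$ be its components in a local basis of differentials of the form $(\dlog m_i)$. These forms are closed, so $\nabla$ is integrable exactly when the $\nabla_i$ commute. An integrable $\nabla$ is \emph{quasi-nilpotent} if every section is locally killed by $\prod_i\prod_{0\le k<I_i}(\nabla_i-\lambda k)$ for all $I$ with $|I|$ large enough.
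\end{parag}

\begin{lemma}\label{qn}
An integrable connection (resp. $p$-connection) is quasi-nilpotent if and only if every $h(\nabla_i)$ (resp. every $\nabla_i$) is locally nilpotent.
\end{lemma}

\begin{proof}
Let $g(v)=\prod_{0\le k<p^n}(v-\lambda k)$. Modulo $p^n$, we have $\prod_{0\le k<rp^n}(v-\lambda k)=g(v)^r$, so quasi-nilpotence means that every $g(\nabla_i)$ is locally nilpotent. Modulo $p$, the polynomial $g$ is a power of $h$ (resp. of $v$). The lemma follows because $p$ is nilpotent.
\end{proof}

\begin{remark}
This recovers the usual fact that quasi-nilpotence does not depend on the coordinates. Indeed, local nilpotence can be tested on the graded pieces of the $p$-adic filtration. There, the operators in \ref{qn} are the components of the $p$-curvature (\cite{Ogus94} 1.2) (resp. of a Higgs field). They are linear and commute, and a change of coordinates replaces them by linear combinations.
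\end{remark}

\section{Indexed algebras}

\subsection{Definitions}

\begin{parag}
Let $\mu=\ov{\calM}^{\gp}=\ov{\calM}_X^{\gp}$. An \emph{indexed} module is a module of the localized topos $X_{\text{ét}/\mu}$ \cite{Lor}. Thus each local section has an index, which is a local section of $\mu$, and sections of equal index can be added. In an indexed algebra, or an indexed module over it, multiplication adds indices. Morphisms and connections preserve indices. Integrability and quasi-nilpotence are imposed index by index, so \ref{qn} applies to indexed modules.

By the \emph{stalk} of an indexed module at a geometric point $\ov{x}$, we mean the direct sum, over $s\in\mu_{\ov{x}}$, of the groups of germs of index $s$. Stalks detect isomorphisms and equality of sections. They turn indexed algebras and modules into $\mu_{\ov{x}}$-graded rings and modules, and the indexed tensor product $\circledast$ into the ordinary one.
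\end{parag}

\begin{parag}\label{defAB}
Lorenzon's indexed algebra $\calA$ is described as follows. For a local section $s$ of $\calM^{\gp}$, its part of index $\ov{s}$ is the free $\Ox$-module on a symbol $e_s$, with the rules $e_{s+s'}=e_se_{s'}$ and $e_u=\alpha(u)$ for $u\in\calM^\times$. The formula
$$
d_{\calA}(ae_s)=e_s\otimes(da+a\dlog s),\qquad a\in\Ox,
$$
defines an integrable connection on $\calA$, which is also a derivation.

For $m\in\calM$, the section $z_{\ov{m}}=\alpha(m)e_{-m}$ is horizontal and depends only on $\ov{m}\in\ov{\calM}$. Following Fersi, we let $\calB$ be the indexed $\Ox'$-subalgebra of $\calA$ generated by the $z_{\ov{m}}$ and by the $e_{F^\flat m'}$ for $m'\in\calM'^{\gp}$. Its sections are locally sums of sections $az_{\ov{m}}e_{F^\flat m'}$ with $a\in\Ox'$.

Under $(H)$, we put $t_i=e_{m_i}$. These are invertible sections of $\calA$.
\end{parag}

\subsection{The local model}

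\begin{parag}\label{presentation}
Fix a geometric point $\ov{x}$ and let $R,R',M,M',A,B$ be the stalks of $\Ox,\Ox',\calM,\calM',\calA,\calB$. Using the homomorphism $M'\ra\ov{M}\oplus M'^{\gp}$, $m'\mapsto(\ov{F^\flat m'},m')$, form the ring
$$
\widetilde{B}=R'\otimes_{\Z[M']}\Z[\ov{M}\oplus M'^{\gp}].
$$
For $m'\in M'$, the product $z_{\ov{F^\flat m'}}e_{F^\flat m'}$ is the image of $\alpha'(m')$ in $R$. We therefore have a ring homomorphism, with image $B$,
$$
\beta:\widetilde{B}\ra A,\qquad a\otimes[\ov{m},m']\mapsto az_{\ov{m}}e_{F^\flat m'}.
$$
Note that, in $\widetilde{B}$,
\begin{equation}\label{units}
1\otimes[0,u]=\alpha'(u)\otimes 1\qquad\text{for }u\in M'^\times.
\end{equation}
\end{parag}

\begin{proposition}\label{basis}
At every geometric point, $\beta$ is an isomorphism of $\widetilde{B}$ onto $B$. Under $(H)$, we have $\calA=\bigoplus_{I\in\Lambda}\calB t^I$.
\end{proposition}

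\begin{proof}
We may assume $(H)$. Both assertions follow if we show that
$$
\rho:\widetilde{B}^{\Lambda}\ra A,\qquad (b_I)\mapsto\sum_I\beta(b_I)t^I
$$
is bijective. It is enough to do so modulo $p$. Indeed, $\rho$ is then surjective because $p$ is nilpotent. As $A$ is free over $R$, hence flat over $\Z/p^n\Z$, we then get $\ker\rho=p\ker\rho$, and so $\ker\rho=0$. The formation of $A$ commutes with reduction modulo $p$. So does that of $\widetilde{B}$, by \eqref{units} and the equality $\calM_{X',\ov{x}}=M'/(1+pR')$. We may thus suppose that $n=1$.

Let $N\subset Q$ consist of the elements that become invertible in $R$, so that $\ov{M}=Q/N$. The map $a\otimes[g]\mapsto ae_g$ identifies $R\otimes_{\Z[N]}\Z[Q^{\gp}]$ with $A$, since both are free over $R$ on a set of representatives of $Q^{\gp}/N^{\gp}$. Furthermore, there is an isomorphism of monoids
$$
Q\oplus_NQ^{\gp}\isom\ov{M}\oplus Q^{\gp},\qquad (q,g)\mapsto(\ov{q},q+g),
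$$
with inverse $(\ov{q},g)\mapsto(q,g-q)$. By \ref{frobchart}, we obtain
$$
A=R'\otimes_{\Z[Q']}\Z[Q]\otimes_{\Z[N]}\Z[Q^{\gp}]=R'\otimes_{\Z[Q']}\Z[\ov{M}\oplus Q^{\gp}].
$$
On the right, $q'\in Q'$ acts through $(\ov{\phi(q')},\phi(q'))$, and $[\ov{m},g]$ stands for $z_{\ov{m}}e_g$. By \ref{frobchart} again, $\phi^{\gp}$ embeds $Q'^{\gp}$ in $Q^{\gp}$, and the elements $\sum_iI_iq_i$, $I\in\Lambda$, represent its cosets. Hence $A$ is free with basis $(t^I)_{I\in\Lambda}$ over
$$
B_0=R'\otimes_{\Z[Q']}\Z[\ov{M}\oplus Q'^{\gp}].
$$
The chart $Q'\ra M'$ induces a map $B_0\ra\widetilde{B}$. It is surjective by \eqref{units}, because $M'^{\gp}$ is generated by $Q'^{\gp}$ and the units. We have just seen that the composite $B_0^\Lambda\ra\widetilde{B}^\Lambda\xrightarrow{\rho}A$ is bijective, so $\rho$ is bijective.
\end{proof}

\begin{corollary}\label{nablaF}
The formula
$$
\nabla_F(az_{\ov{m}}e_{F^\flat m'})=z_{\ov{m}}e_{F^\flat m'}\otimes(da+a\dlog m')
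$$
defines an integrable connection $\nabla_F:\calB\ra\calB\otimes_{\Ox'}\omega'$, which is also a derivation. The restriction of $d_{\calA}$ to $\calB$ is $(\Id\otimes dF)\circ\nabla_F$.
\end{corollary}

\begin{proof}
The derivation $d$ of $R'$ and the derivation $[\ov{m},m']\mapsto[\ov{m},m']\otimes\dlog m'$ of $\Z[\ov{M}\oplus M'^{\gp}]$, both with values in $\widetilde{B}\otimes_{R'}\omega'_{\ov{x}}$, agree on $\Z[M']$, since $d\alpha'(m')=\alpha'(m')\dlog m'$. They thus define a derivation of $\widetilde{B}=B$. So the formula is well defined on every stalk, and hence on $\calB$. Integrability holds because $\dlog m'$ is closed. The last assertion follows by comparison with the formula for $d_{\calA}$.
\end{proof}

\begin{parag}
Fersi's $p$-connection on $\calB$ is $\theta_F=p\nabla_F$. It is quasi-nilpotent because $p^n=0$. Under $(H)$, we denote the components of $d_{\calA}$ again by $\partial_i$, and those of $\theta_F$ by $\vartheta_j$. Since $dF=p\zeta$, we have
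\begin{equation}\label{derivations}
\partial_i(t^I)=I_it^I,\qquad \partial_i(b)=\sum_j\zeta_{ij}\vartheta_j(b),\qquad \vartheta_j(b)\in p\calB\qquad(b\in\calB).
\end{equation}
Modulo $p$, the derivation $\partial_i$ therefore acts on $\calB t^I$ as multiplication by $I_i$. By \ref{basis}, it follows that
\begin{equation}\label{pcurv}
\partial_i^p=\partial_i\quad\text{on }\calA/p\calA.
\end{equation}
\end{parag}

\section{Local Cartier transform}

\subsection{The Shiho functor}

\begin{parag}\label{defPhi}
An object of $\MIC(\calA)$ is an indexed $\calA$-module $\calE$ with an integrable connection $\nabla:\calE\ra\calE\otimes_{\Ox}\omega$ such that $\nabla(ax)=a\nabla(x)+d_{\calA}(a)x$ for $a\in\calA$. An object of $\pMIC(\calB)$ is an indexed $\calB$-module $\calE'$ with an integrable $p$-connection $\theta:\calE'\ra\calE'\otimes_{\Ox'}\omega'$ such that $\theta(bx)=b\theta(x)+\theta_F(b)x$ for $b\in\calB$. Morphisms are linear and horizontal, and the exponent $\mathrm{qn}$ denotes the full subcategories of quasi-nilpotent objects.

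The functor $\Phi$ sends $(\calE',\theta)$ to $\calA\circledast_{\calB}\calE'$ with the connection
$$
\nabla(a\otimes x)=d_{\calA}(a)\otimes x+a\otimes(\Id\otimes\zeta)(\theta(x)).
$$
Under $(H)$, if $\theta_j$ denotes the components of $\theta$, this reads
\begin{equation}\label{Phi}
\nabla_i(a\otimes x)=\partial_i(a)\otimes x+\sum_ja\zeta_{ij}\otimes\theta_j(x).
\end{equation}
The right hand side takes the same value on $ab\otimes x$ and $a\otimes bx$ by \eqref{derivations}, so $\nabla$ is well defined. It is integrable, because $[\nabla_i,\nabla_k]$ is $\calA$-linear and
$$
\nabla_i\nabla_k(1\otimes x)=\sum_j\partial_i(\zeta_{kj})\otimes\theta_j(x)+\sum_{j,l}\zeta_{kj}\zeta_{il}\otimes\theta_l\theta_j(x)
$$
is symmetric in $i$ and $k$ by \eqref{zeta}.

\emph{From now on, and until \ref{counit} inclusive, we assume $(H)$.} By \ref{basis},
\begin{equation}\label{sum}
\Phi(\calE')=\bigoplus_{I\in\Lambda}t^I\otimes\calE',
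\end{equation}
each summand being a copy of $\calE'$ with shifted indices. Hence $\Phi$ is exact, commutes with increasing unions and reflects isomorphisms.
\end{parag}

\begin{lemma}\label{devissage}
Consider a property of objects of $\MIC\qn(\calA)$ (resp. $\pMIC\qn(\calB)$) that is stable under extensions and increasing unions. If it holds for the objects killed by $p$ and by all the $h(\nabla_i)$ (resp. all the $\theta_i$), then it holds for every object.
\end{lemma}

\begin{proof}
The finite filtration $(p^k\calE)_k$ reduces us to an object $\calE$ killed by $p$. Put $\psi_i=h(\nabla_i)=\nabla_i^p-\nabla_i$ (resp. $\psi_i=\theta_i$). These operators are horizontal. They are also linear, by the Leibniz formula $\nabla_i^p(ax)=\partial_i^p(a)x+a\nabla_i^p(x)$ and \eqref{pcurv} (resp. by \eqref{derivations}). So the $\calE_k=\bigcap_{|I|=k}\ker\psi^I$ form an increasing sequence of subobjects with $\calE_0=0$. Their union is $\calE$ by \ref{qn}, and the $\psi_i$ kill $\calE_{k+1}/\calE_k$.
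\end{proof}

\begin{corollary}\label{Phiqn}
The functor $\Phi$ preserves quasi-nilpotence.
\end{corollary}

\begin{proof}
By \ref{qn}, quasi-nilpotence is stable under extensions and increasing unions. By \ref{devissage}, we may then assume that $p$ and the $\theta_j$ kill $\calE'$. In this case $h(\nabla_i)(a\otimes x)=(\partial_i^p-\partial_i)(a)\otimes x=0$.
\end{proof}

\subsection{A quasi-inverse}\label{secinverse}

\begin{parag}
For an object $\calE$ of $\MIC(\calA)$, let $\calE\pd=\bigoplus_{I\in\N^d}\calE\xi^{[I]}$, where the variables $\xi_1,\dots,\xi_d$ have index $0$. The rule $\xi^{[I]}\xi^{[J]}=\binom{I+J}{I}\xi^{[I+J]}$ makes $\calA\pd$ an indexed algebra and $\calE\pd$ a module over it. The word \emph{degree} refers to the total degree in $\xi$, and $y(0)$ is the constant coefficient of a section $y$. Let $\nabla_i$ act on $\calE\pd$ coefficientwise. Let $D_j=\partial/\partial\xi_j$ be the operator which lowers the exponent $I_j$ in $x\xi^{[I]}$ by one, and kills this term if $I_j=0$. Set
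$$
L_i=\nabla_i-\sum_j\zeta_{ij}D_j.
$$
The $D_j$ commute with each other and with the $L_i$. By \eqref{zeta},
$$
[L_i,L_k]=\sum_j\bigl(\partial_k(\zeta_{ij})-\partial_i(\zeta_{kj})\bigr)D_j=0.
$$
The $\nabla_i$ and the $D_j$ satisfy the Leibniz rule for products $fy$ with $f\in\calA\pd$ and $y\in\calE\pd$, so
\begin{equation}\label{leibniz}
L_i(fy)=L_i(f)y+fL_i(y).
\end{equation}

For a section $x$ of an object $\calE'$ of $\pMIC\qn(\calB)$, we define
$$
\eta(x)=\sum_{I\in\N^d}(1\otimes\theta^Ix)\,\xi^{[I]}\in\Phi(\calE')\pd.
$$
The sum is locally finite by \ref{qn}. This applies in particular to $\calE'=\calB$, for which $\Phi(\calB)=\calA$, and gives a map $\eta:\calB\ra\calA\pd$ with $\eta(1)=1$.
\end{parag}

\begin{lemma}\label{taylor}
For local sections $b$ of $\calB$ and $x$ of $\calE'$, we have
$$
D_j\eta(x)=\eta(\theta_jx),\qquad L_i\eta(x)=0,\qquad \eta(bx)=\eta(b)\eta(x).
$$
\end{lemma}

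\begin{proof}
The first equality is clear. By \eqref{Phi}, $\nabla_i\eta(x)=\sum_j\zeta_{ij}\eta(\theta_jx)$, which gives the second. The third is the Leibniz formula $\theta^K(bx)=\sum_{I+J=K}\binom{K}{I}\vartheta^I(b)\theta^J(x)$.
\end{proof}

\begin{definition}
For an object $\calE$ of $\MIC\qn(\calA)$, we set
$$
G(\calE)=\bigcap_{i=1}^d\ker\bigl(L_i:\calE\pd\ra\calE\pd\bigr),
$$
and, for sections $b$ of $\calB$ and $y$ of $G(\calE)$,
$$
b\cdot y=\eta(b)y,\qquad \theta(y)=\sum_jD_j(y)\otimes\dlog m'_j.
$$
\end{definition}

\begin{parag}\label{adjunction}
By \ref{taylor} and \eqref{leibniz}, this makes $G(\calE)$ an indexed $\calB$-module. The $D_j$ preserve it, commute, are locally nilpotent and satisfy $D_j(b\cdot y)=\vartheta_j(b)\cdot y+b\cdot D_j(y)$. We thus have a functor
$$
G:\MIC\qn(\calA)\ra\pMIC\qn(\calB),
$$
and \ref{taylor} says that $\eta$ is a natural morphism $\eta_{\calE'}:\calE'\ra G\Phi(\calE')$.

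Since $(b\cdot y)(0)=by(0)$, there is also a natural $\calA$-linear map
$$
\varepsilon_{\calE}:\Phi G(\calE)\ra\calE,\qquad a\otimes y\mapsto ay(0).
$$
The constant coefficient of the equation $L_iy=0$ is $\nabla_i(y(0))=\sum_j\zeta_{ij}(D_jy)(0)$. In view of \eqref{Phi}, this says that $\varepsilon_{\calE}$ is horizontal. Finally, $\eta(x)(0)=1\otimes x$, so
\begin{equation}\label{triangle}
\varepsilon_{\Phi(\calE')}\circ\Phi(\eta_{\calE'})=\Id_{\Phi(\calE')}.
\end{equation}
\end{parag}

\subsection{The equivalence}\label{secequiv}

\begin{proposition}\label{key}
Let $\calE$ be an object of $\MIC\qn(\calA)$. Set $H_i=h(L_i)$ and $\calK=\bigcap_i\ker H_i\subset\calE\pd$. Then $y\mapsto y(0)$ is an isomorphism of indexed abelian sheaves $\calK\isom\calE$.
\end{proposition}

\begin{proof}
The operator $H_i$ preserves the filtration by degree and acts as $h(\nabla_i)$ on its graded pieces. By \ref{qn}, it is locally nilpotent. As the $H_i$ commute, we can define an additive map
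$$
T_{\calE}:\calE\pd\ra\calE\pd,\qquad y\mapsto\sum_{I\in\N^d}(H^Iy)(0)\,\xi^{[I]}.
$$
It satisfies $D_iT_{\calE}=T_{\calE}H_i$ and preserves constant coefficients. If it is an isomorphism, then it maps $\calK$ isomorphically onto $\bigcap_i\ker D_i=\calE$, by $y\mapsto y(0)$. So it suffices to prove that $T_{\calE}$ is an isomorphism.

The functor $\calE\mapsto\calE\pd$ is exact and commutes with increasing unions, and $T_{\calE}$ is natural in $\calE$. By the five lemma and \ref{devissage}, we may assume that $p\calE=0$ and $\nabla_i^p=\nabla_i$ for all $i$.

Let $\End(\calE)$ be the ring of additive endomorphisms of $\calE$. We compute in the polynomial ring $\End(\calE)[D_1,\dots,D_d]$, which acts on $\calE\pd$. It has characteristic $p$ and the $D_j$ are central. Let $\mathfrak{d}$ be the ideal they generate. Modulo $\mathfrak{d}^2$, the element $u=1+\sum_jc_jD_j$ has inverse $1-\sum_jc_jD_j$. From $[\nabla_i,c_j]=\partial_i(c_j)$ and \eqref{zeta}, we get
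$$
u(\nabla_i-D_i)u^{-1}\equiv\nabla_i-D_i-\sum_j\partial_i(c_j)D_j=L_i\pmod{\mathfrak{d}^2}.
$$
Since $\nabla_i$ and $D_i$ commute and $\nabla_i^p=\nabla_i$, we have $h(\nabla_i-D_i)=D_i-D_i^p$. Therefore
\begin{equation}\label{congruence}
H_i\equiv u(D_i-D_i^p)u^{-1}\equiv D_i\pmod{\mathfrak{d}^2},
\end{equation}
and so $H^I-D^I\in\mathfrak{d}^{|I|+1}$ for every $I$.

The coefficient of $\xi^{[I]}$ in $T_{\calE}(y)-y$ is $\bigl((H^I-D^I)y\bigr)(0)$. If $y$ has degree at most $r$, then $\mathfrak{d}^{r+1}$ kills $y$, so this coefficient vanishes for $|I|\ge r$. Thus $T_{\calE}-\Id$ strictly lowers the degree. It is then locally nilpotent, and $T_{\calE}$ is invertible.
\end{proof}

\begin{corollary}\label{counit}
For every object $\calE$ of $\MIC\qn(\calA)$, the morphism $\varepsilon_{\calE}$ is an isomorphism.
\end{corollary}

\begin{proof}
The commuting operators $L_i$ preserve $\calK$, on which $h(L_i)=0$. The differences of the roots $0,\dots,p-1$ of $h$ are invertible modulo $p^n$. By the Chinese remainder theorem,
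$$
\calK=\bigoplus_{I\in\Lambda}\calK_I,\qquad\text{where }\calK_I=\bigcap_i\ker(L_i-I_i)\subset\calE\pd.
$$
By \eqref{derivations} and \eqref{leibniz}, $L_i(t^Iy)=t^I(L_i+I_i)(y)$. As $t^I$ is invertible, multiplication by $t^I$ is a bijection from $\calK_0=G(\calE)$ onto $\calK_I$. In view of \eqref{sum}, we obtain an additive isomorphism
$$
\Phi G(\calE)\isom\calK,\qquad \sum_{I\in\Lambda}t^I\otimes y_I\mapsto\sum_{I\in\Lambda}t^Iy_I.
$$
Its composite with the isomorphism of \ref{key} is $\varepsilon_{\calE}$.
\end{proof}

\begin{theorem}[Fersi]\label{main}
In the setting of \ref{setting}, the functor $\Phi$ restricts to an equivalence of categories
$$
\pMIC\qn(\calB)\isom\MIC\qn(\calA).
$$
Under $(H)$, the functor $G$ is a quasi-inverse.
\end{theorem}

\begin{proof}
Quasi-nilpotence is a local condition, so $\Phi$ preserves it by \ref{Phiqn}. Suppose first that $(H)$ holds. Then $\varepsilon$ is an isomorphism by \ref{counit}. By \eqref{triangle}, so is $\Phi(\eta)$, and hence so is $\eta$, because $\Phi$ reflects isomorphisms. Thus $G$ is quasi-inverse to $\Phi$.

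In general, objects and morphisms of both categories glue in the étale topology, and $\Phi$ commutes with restriction. So $\Phi$ is a morphism of stacks on the étale site of $X$. There is an étale covering whose members satisfy $(H)$, and $\Phi$ is an equivalence over every scheme étale over one of them. It is therefore an equivalence over $X$.
\end{proof}

\begin{remark}
Fersi reaches this theorem through a version for stratified modules, concerning a functor $\Psi:(\calE',\epsilon')\mapsto(\calA\circledast_{\calB}\calE',\epsilon_{\calA}\circledast\varphi^*\epsilon')$ (\cite{Fersi} 6.3.3). That version follows in turn from \ref{main}. Its formulation rests on the dictionary which identifies a stratification with its first order term, a quasi-nilpotent integrable connection or $p$-connection (\cite{Ogus94} 1.1.8, \cite{SF1} 11.27). The dictionary respects tensor products, so the action of $\calA$ or $\calB$ on a module is compatible with the stratifications exactly when it is horizontal. This identifies the source and target of $\Psi$ with the two categories of \ref{main}. The morphism of PD envelopes $\varphi$ is induced by $F\times F$, and the coordinates on its target are equations of the diagonal divided by $p$, so its first order term is $p^{-1}dF$. Hence the first order term of $\epsilon_{\calA}\circledast\varphi^*\epsilon'$ is the connection \eqref{Phi}, and $\Psi$ is identified with $\Phi$.
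\end{remark}

\end{document}
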